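\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A short construction of Chen's Einstein manifolds in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C25}
\keywords{Einstein metric, sphere bundle, conformally compact Einstein manifold, $Q$-curvature}

\begin{abstract}
We give a short proof of D.~Chen's existence theorems for Einstein metrics on solid torus bundles and $3$-sphere bundles over a Fano K\"ahler-Einstein manifold. One formula covers all three signs of the Einstein constant. On the solid torus bundles, no equation for its parameters has to be solved. On the $3$-sphere bundles, the two smoothness conditions say that an elementary function of two variables is stationary, and we satisfy them by taking its minimum.
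\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Riemannian metric $g$ is \emph{Einstein} if $\Ric(g)=\lambda g$ for a constant $\lambda$. Many of the known examples live on bundles over a K\"ahler-Einstein manifold, with a torus acting on the fiber with cohomogeneity one. The equation then becomes a system of ODEs, which can often be integrated. It remains to choose the constants of integration so that the metric is smooth where the torus orbits degenerate. The prototype is Page's metric on the nontrivial $2$-sphere bundle over $S^2$ \cite{Pag78}; see \cite[Chap.~9]{Bes87} for background.

Throughout, $V$ is a Fano K\"ahler-Einstein manifold of complex dimension $n\ge1$. We write $c_1(V)=pa$, with $p$ a positive integer and $a\in H^2(V;\Z)$ indivisible. For $q=(q_1,q_2)\in\Z^2$, the principal $T^2$-bundle over $V$ with characteristic classes $(q_1a,q_2a)$ is denoted by $P_q$. Letting $T^2$ rotate the two coordinates of $\C^2$, we obtain an open solid torus bundle and a $3$-sphere bundle,
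\[
T(P_q)=P_q\times_{T^2}(\C\times S^1),\qquad S(P_q)=P_q\times_{T^2}S^3 .
\]
Both have dimension $2n+3$. The purpose of this paper is to give a simpler proof of the following three theorems of Chen \cite{Che11}.

The first concerns \emph{conformally compact} Einstein (CCE) metrics. These are Einstein metrics $g$ on the interior of a compact manifold with boundary such that $\xi^2g$ extends smoothly to a metric up to the boundary, for a boundary defining function $\xi$. The induced conformal class on the boundary is the \emph{conformal infinity}.

\begin{theorem}\label{neg}
If $q_2\ne0$, then $T(P_q)$ carries a two-parameter family of CCE metrics. The conformal infinity of each contains a metric with zero $Q$-curvature.
\end{theorem}

\begin{theorem}\label{zero}
If $q_2\ne0$, then $T(P_q)$ carries a two-parameter family of complete Ricci-flat metrics. Their volume growth is slower than Euclidean, and their curvature decays quadratically.
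\end{theorem}

\begin{remark}
We also check that the members of each family are pairwise non-isometric. In Theorem \ref{zero}, as in \cite{Che11}, one of the two parameters is the scale.
\end{remark}

The last theorem, which is the hardest of the three, concerns the compact case.

\begin{theorem}\label{pos}
If $|q_1|>|q_2|>0$, then $S(P_q)$ carries a smooth Einstein metric of positive scalar curvature.
\end{theorem}

\begin{remark}
For $V=\C P^1$ this is due to Hashimoto, Sakaguchi and Yasui \cite{HSY05}. L\"u, Page and Pope \cite{LPP04} treated $q_2=0<|q_1|<p$. Kunduri and Lucietti \cite[Theorem 1]{KL12} extended Theorem \ref{pos} to lens space bundles, to which our argument also applies (Remark \ref{lens}). The classification of the manifolds $S(P_q)$ over $\C P^2$ in \cite{Che11} is an independent topological computation, and we do not revisit it.
\end{remark}

The local metrics are not new. As pointed out in \cite{KL12}, for $V=\C P^n$ they are Riemannian forms of the Kerr-de Sitter metrics of Gibbons, L\"u, Page and Pope \cite{GLPP05} with equal rotation parameters. For general $V$ they occur in the work of Houri, Oota and Yasui \cite{HOY08}. From \cite{GLPP05} we borrow the idea of writing the metric on the torus as a background plus a term of rank one. We verify the Einstein equation directly.

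The main simplification is in the global step. In \cite{Che11,HOY08,KL12}, smoothness of a compact example is expressed as a system of algebraic conditions involving two roots of a polynomial. Chen solves this system by a chain of polynomial inequalities, followed by a continuity argument along the solution set of one equation. We observe instead that the Killing field which must close up at a root is the \emph{gradient}, with respect to the parameters of the metric, of a fixed function of that root. The system therefore describes the critical points of a single function, and a minimum of that function solves it. The gradient identity is analogous to the first law of black hole mechanics \cite{BCH73}. To our knowledge, it has not been used for this existence problem before.

In \S\ref{bundles} we choose a convenient frame on $P_q$. In \S\ref{exact} we write down the metrics, compute their Ricci curvature and give a criterion for smoothness. Theorems \ref{neg} and \ref{zero} are proved in \S\ref{nonpos}, and Theorem \ref{pos} in \S\ref{positive}. No result of \cite{Che11} is used.

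\section{Principal $2$-torus bundles}\label{bundles}

Scale the K\"ahler-Einstein metric $h$ on $V$ so that $\Ric(h)=(2n+2)h$. Its K\"ahler form $\eta$ then satisfies $(2n+2)[\eta]=2\pi pa$. Hence $P_q$ has a connection $(\theta^1,\theta^2)$ with
\[
d\theta^i=2k_i\eta,\qquad k_i=\frac{(n+1)q_i}{p}.
\]
Here each circle has period $2\pi$, and pullbacks are suppressed.

We call a basis $K_1,K_2$ of $\R^2$ \emph{admissible} if
\begin{equation}\label{adm}
k_1K_1+k_2K_2=e_1:=(1,0)^T .
\end{equation}
Such a basis defines $1$-forms $\sigma,\tau$ on $P_q$ by $(\sigma,\tau)^T=K_1\theta^1+K_2\theta^2$, and \eqref{adm} gives
\[
d\sigma=2\eta,\qquad d\tau=0 .
\]
We use $(\sigma,\tau)$ to identify the vertical spaces with $\R^2$. The generator of the $i$th circle is then the vector $K_i$. In this frame, $q$ disappears from all local computations.

Let $s>0$ be a constant and $B=(B_{ij})$ a constant positive-definite matrix. Consider the metric
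\[
sh+B_{11}\sigma^2+2B_{12}\sigma\tau+B_{22}\tau^2
\]
on $P_q$. It is a Riemannian submersion metric with flat, totally geodesic fibers, and the curvature $2\eta\,e_1$ is parallel on $V$. By O'Neill's formulas \cite[9.36]{Bes87}, its Ricci endomorphism is
\begin{equation}\label{oneill}
r=\frac{2n}{s^2}\,EB\ \oplus\ \Big(\frac{2n+2}{s}-\frac{2B_{11}}{s^2}\Big)\Id,\qquad E=e_1e_1^T .
\end{equation}
Here and below, the first summand acts on vertical vectors and the second on horizontal ones.

\section{Exact solutions}\label{exact}

Fix an admissible basis, a number $\epsilon\in\{-1,0,1\}$ and a vector $w=(u,v)^T\in\R^2$. For $s>0$ with $\epsilon s<1$, put
\[
D=\diag(s,1-\epsilon s),\qquad B=D-s^{-n}ww^T,\qquad
\phi=s^{-n}w^TD^{-1}w=\frac{u^2}{s^{n+1}}+\frac{v^2}{s^n(1-\epsilon s)} .
\]
Then
\[
\alpha:=\det B=(1-\phi)\det D .
\]
Since $B$ differs from $D>0$ by a matrix of rank at most one, $B$ is positive-definite exactly when $\phi<1$. If $I$ is an open interval on which $\phi<1$, we therefore have a Riemannian metric
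\begin{equation}\label{metric}
g=\frac{ds^2}{4\alpha}+s(h+\sigma^2)+(1-\epsilon s)\tau^2-s^{-n}(u\sigma+v\tau)^2
\end{equation}
on $I\times P_q$. Write $g=dt^2+g_t$, where $dt=ds/(2\sqrt\alpha)$. A prime denotes $d/ds$, and a dot denotes $d/dt$.

\subsection{Ricci curvature}

\begin{lemma}\label{ricci}
There is a constant $c$ such that $\Ric(g)-(2n+2)\epsilon g=c\,s^{-2n}\alpha^{-1}dt^2$.
\end{lemma}

\begin{proof}
Let $L=\frac12g_t^{-1}\dot g_t$ be the shape operator of the slices. By the Gauss, Riccati and Codazzi equations \cite[\S2]{EW00}, the tangential part of the Ricci endomorphism of $g$ is $r-\dot L-(\tr L)L$, and the mixed part of $\Ric(g)$ is $\dv L-d\tr L$, computed on the slice. In our case
\[
L=\sqrt\alpha\,\big(B^{-1}B'\oplus s^{-1}\Id\big),\qquad \tr L=\frac{d}{dt}\log(s^n\sqrt\alpha).
\]

\emph{Tangential part.} Write $M^*$ for the adjugate of a $2\times2$ matrix $M$, so that $B^*=\alpha B^{-1}$. Then
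\begin{equation}\label{div}
\dot L+(\tr L)L=2s^{-n}\big(s^nB^*B'\oplus s^{n-1}\alpha\,\Id\big)' .
\end{equation}
The map $M\mapsto M^*$ is linear, and $(ww^T)^*w=0$. Also $D^*=\diag(1-\epsilon s,s)$ and $B'=D'+ns^{-n-1}ww^T$. Hence
\begin{align*}
s^nB^*B'&=s^nD^*D'+ns^{-1}D^*ww^T-(ww^T)^*D'\\
&=E\,(s^n\Id+ns^{-1}ww^T)-\epsilon s^{n+1}\Id+\mathrm{const},\\
s^{n-1}\alpha&=s^n-u^2s^{-1}-\epsilon s^{n+1}+\mathrm{const}.
\end{align*}
Differentiate, using $ED=sE$ and $B_{11}=s-u^2s^{-n}$. The right-hand side of \eqref{div} becomes
\[
\frac{2n}{s^2}\,EB\oplus\Big(\frac{2n}{s}+\frac{2u^2}{s^{n+2}}\Big)\Id\;-\;(2n+2)\epsilon\,\Id
=r-(2n+2)\epsilon\,\Id .
\]
So the tangential part is $(2n+2)\epsilon\,\Id$.

\emph{Mixed part.} The generators $X_1,X_2$ of the torus action are commuting Killing fields with constant inner products on each slice. On the slice we thus have $\dv X_i=0$ and $\nabla_{X_i}X_j=0$. There, $L$ is a linear combination of $\Id$ and the tensors $X_i\otimes X_j^\flat$ with constant coefficients. Hence $\dv L=0$ and $d\tr L=0$.

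\emph{Normal part.} We now have $\Ric(g)-(2n+2)\epsilon g=f\,dt^2$ for some function $f$. The contracted Bianchi identity reads $(\dot f+f\tr L)\,dt=\frac12df$. So $f$ depends only on $t$, and $\dot f=-2f\tr L$. This says that $fs^{2n}\alpha$ is constant.
\end{proof}

\subsection{Smooth collapse}

At a simple root $s$ of the equation $\phi=1$, define
\begin{equation}\label{Z}
Z(s)=-\frac{D^{-1}w}{\phi'\sqrt{s^n\det D}}\in\R^2 .
\end{equation}
It is a nonzero multiple of $\big(u/s,\ v/(1-\epsilon s)\big)^T$.

\begin{proposition}\label{collapse}
Suppose that an endpoint $s_0$ of $I$ is a simple root of $\phi=1$, and that $K_i=\pm Z(s_0)$. Collapse the $i$th circle of $P_q$ at $s_0$, using $\rho=|s-s_0|^{1/2}$ as the radius on the resulting discs. Then $g$ extends across $\rho=0$ as a smooth Riemannian metric, and $\Ric(g)=(2n+2)\epsilon g$.
\end{proposition}

\begin{proof}
Say $i=1$. At $s_0$, the vector $\zeta=D^{-1}w$ satisfies $w^T\zeta=s^n$. Therefore, at $s_0$,
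\[
B\zeta=0,\qquad \zeta^TB'\zeta=\zeta^TD'\zeta+ns^{n-1}=-s^n\phi',\qquad \alpha'=-\phi'\det D .
\]
Put $b_{jl}=K_j^TBK_l$, so that $g=ds^2/(4\alpha)+\sum b_{jl}\theta^j\theta^l+sh$. By \eqref{Z},
\[
b_{11}=b_{12}=0,\qquad b_{11}'\,\alpha'=1\qquad\text{at }s_0 .
\]
Also $b_{22}(s_0)>0$, because $B(s_0)$ is positive semidefinite of rank one with kernel $\R K_1$.

It follows that $b_{11}/\rho^2$ and $\rho^2/\alpha$ are smooth functions of $\rho^2$ with the same positive value at $\rho=0$. Since $ds^2/4=\rho^2d\rho^2$, we can write
\[
g=f_1\big(d\rho^2+\rho^2(\theta^1)^2\big)+f_2\,(\rho\,d\rho)^2+f_3\,(\rho^2\theta^1)\,\theta^2+b_{22}(\theta^2)^2+sh,
\]
where the $f_j$ are smooth functions of $\rho^2$ and $f_1(0)>0$. In a local trivialization, the disc has a coordinate $z$ with $|z|=\rho$ and $\theta^1=d\arg z+\beta$, where $\beta$ is a local $1$-form on $V$. The tensors
\[
d\rho^2+\rho^2(\theta^1)^2=|dz+iz\beta|^2,\qquad \rho\,d\rho+i\rho^2\theta^1=\bar z\,(dz+iz\beta)
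\]
are smooth. So $g$ is smooth and positive-definite at $z=0$.

In particular, $|\Ric(g)|$ stays bounded as $s\to s_0$, while $\alpha\to0$. This forces $c=0$ in Lemma \ref{ricci}.
\end{proof}

\begin{remark}
Recovering the last Einstein equation from smoothness in this way is an observation of Back; see \cite[Lemma 2.4]{EW00}.
\end{remark}

\section{Non-positive Einstein manifolds}\label{nonpos}

Assume $q_2\ne0$ and $\epsilon\in\{-1,0\}$, and take any $u\ge0$ and $v>0$. On $(0,\infty)$ the function $\phi$ decreases from $\infty$ to $0$, with $\phi'<0$. So $\phi=1$ has a unique root $s_1$, which is simple, and we take $I=(s_1,\infty)$. Set
\[
K_1=Z(s_1),\qquad K_2=\frac{e_1-k_1K_1}{k_2}.
\]
Since $v\neq0$, the vector $K_1$ is not parallel to $e_1$, so this is an admissible basis. By Proposition \ref{collapse}, formula \eqref{metric} defines a smooth metric $g_{u,v}$ on $T(P_q)$ with Einstein constant $(2n+2)\epsilon$. It is complete, because $s$ is proper and $\int^\infty ds/\sqrt\alpha=\infty$.

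\begin{lemma}
For fixed $\epsilon$, the metrics $g_{u,v}$ are pairwise non-isometric.
\end{lemma}

\begin{proof}
The core $C=\{s=s_1\}$ is totally geodesic, being the fixed set of a circle of isometries. The matrix $B'=\diag(1,-\epsilon)+ns^{-n-1}ww^T$ is positive-definite, so the other level sets of $s$ are strictly convex. Looking at a maximum of $s$, we see that every closed totally geodesic submanifold of positive dimension lies in $C$. Isometries therefore carry cores to cores.

By \eqref{adm}, the metric on $C$ is $s_1h+B_{11}(s_1)(\theta^2/k_2)^2$. As in \eqref{oneill}, its Ricci eigenvalues are $2nB_{11}/s_1^2$, once, and $(2n+2)/s_1-2B_{11}/s_1^2$, repeated $2n$ times. They determine $s_1$ and $B_{11}=s_1-u^2s_1^{-n}$, hence $u$. The equation $\phi(s_1)=1$ then determines $v$.
\end{proof}

\subsection{CCE manifolds}

\begin{proof}[Proof of Theorem \ref{neg}]
Take $\epsilon=-1$ and $\xi=s^{-1/2}$. Then
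\[
\xi^2g=\frac{d\xi^2}{1+\xi^2-\xi^{2n+2}\big(u^2(1+\xi^2)+v^2\big)}+h+\sigma^2+(1+\xi^2)\tau^2-\xi^{2n+2}(u\sigma+v\tau)^2 .
\]
This is a smooth metric up to $\xi=0$. So $g$ is CCE, and its conformal infinity contains $\gamma=h+\sigma^2+\tau^2$.

We use two standard local facts about $Q$-curvature in an even dimension $m$. First, $e^{mf}Q(e^{2f}\gamma)=Q(\gamma)+\mathcal P_\gamma f$ for a linear differential operator $\mathcal P_\gamma$ \cite{Bra95}. Second, Ricci-flat metrics have $Q=0$ \cite[Theorem 1.1]{Gov06}.

Locally $\tau=d\psi$, and $\gamma$ is the product of $d\psi^2$ with the $(2n+1)$-dimensional metric $h+\sigma^2$. The latter has Einstein constant $2n$ by \eqref{oneill}. Hence both $e^{2\psi}\gamma$ and $e^{-2\psi}\gamma$ are Ricci-flat cones. Thus $Q(\gamma)\pm\mathcal P_\gamma\psi=0$ for both signs, and $Q(\gamma)=0$.
\end{proof}

\begin{remark}
For other $Q$-flat Riemannian products, see \cite[Corollary 1.11]{Che09}.
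\end{remark}

\subsection{Ricci-flat manifolds}

\begin{proof}[Proof of Theorem \ref{zero}]
Take $\epsilon=0$. Only the asymptotics remain to be checked. As $s\to\infty$ we have $\alpha\sim s$, so the distance $t$ from the core satisfies $t\sim\sqrt s$. The volume density is a constant multiple of $s^n\,ds$. Hence volume grows like $t^{2n+2}$, while the dimension is $2n+3$.

The substitution $s=R\tilde s$, $\tau=\sqrt R\,\tilde\tau$ puts $R^{-1}g$ in the form \eqref{metric} again, with parameters $(R^{-(n+1)/2}u,\,R^{-n/2}v)$. The curvature norm of \eqref{metric} is a continuous function of $u$, $v$, $s$ and the point of $V$ wherever $\phi<1$, and it does not involve the admissible basis. So the curvature of $R^{-1}g$ along $\tilde s=1$ stays bounded as $R\to\infty$. That is, $g$ has curvature $O(s^{-1})=O(t^{-2})$.
\end{proof}

\section{Positive Einstein manifolds}\label{positive}

Now let $\epsilon=1$, so that $0<s<1$. For $u,v>0$ the function $\phi$ is strictly convex, since both of its terms are strictly log-convex. Thus, if $\phi=1$ has two roots $x<y$, then both are simple and $\phi<1$ on $(x,y)$. We want to collapse one circle at each root. In view of \eqref{adm} and Proposition \ref{collapse}, what we need is the following.

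\begin{proposition}\label{key}
For any real numbers $m_1>m_2>0$, there exist $u,v>0$ such that $\phi=1$ has two roots $x<y$ in $(0,1)$, and
\begin{equation}\label{balance}
m_1Z(x)+m_2Z(y)=e_1 .
\end{equation}
\end{proposition}

\subsection{Smoothness as a critical point equation}

Define a continuous, strictly increasing function on $[0,1]$ by
\[
G(s)=\frac12\int_0^s\sqrt{\frac{z^{n-1}}{1-z}}\,dz .
\]
A simple root $s(w)$ of $\phi=1$ depends smoothly on $w$. Implicit differentiation gives $\nabla_ws=-2s^{-n}D^{-1}w/\phi'$. Comparing with \eqref{Z}, we find
\begin{equation}\label{grad}
Z(s(w))=\nabla_w\,G(s(w)).
\end{equation}
Since $e_1=\nabla_wu$, equation \eqref{balance} says that $m_1G(x)+m_2G(y)-u$ is stationary.

It is convenient to take the roots as the variables, as in \cite{Che11}. Put $H_j=\sum_{i=0}^jx^iy^{j-i}$ and
\begin{equation}\label{A}
A=H_n-H_{n-1}=x^n-(1-y)H_{n-1}.
\end{equation}
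The equation $\phi(s)=1$ reads $(1-s)u^2+sv^2=s^{n+1}(1-s)$. Imposing it at two distinct points $x,y\in(0,1)$ gives a nonsingular linear system for $u^2,v^2$. Its solution is
\begin{equation}\label{uv}
u^2=xyA,\qquad v^2=(1-x)(1-y)H_n,
\end{equation}
as one checks from $H_n-yH_{n-1}=x^n$ and symmetry. We are thus led to the continuous function
\[
F(x,y)=m_1G(x)+m_2G(y)-\sqrt{xyA}
\]
on the set
\[
\Gamma=\{(x,y)\in[0,1]^2\setminus\{(0,0)\}:\ A\ge0\}.
\]
Since $H_n\le(x+y)H_{n-1}$, we have $x+y\ge1$ on $\Gamma$. So $\Gamma$ is compact. It is nonempty because $(1,1)\in\Gamma$.

\subsection{The minimum}

\begin{lemma}\label{min}
At a minimum point of $F$ on $\Gamma$, we have $0<x<y<1$ and $A>0$.
\end{lemma}

\begin{proof}
Both $\Gamma$ and $xyA$ are symmetric in $x$ and $y$. As $m_1>m_2$ and $G$ is strictly increasing, a minimum point has $x\le y$; otherwise exchanging $x$ and $y$ would lower $F$. Note that, as $\delta\to0^+$,
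\[
G(\delta)=O(\delta^{(n+1)/2}),\qquad G(1)-G(1-\delta)\sim\sqrt\delta .
\]
In each of the following three cases, we lower $F$ by a small move inside $\Gamma$.

\emph{Case 1: $x=0$, and hence $y=1$.} Move to $(\delta,1-\delta^n/n)$. This point lies in $\Gamma$ by \eqref{A}, since $H_{n-1}\le n$. The first term of $F$ rises by $O(\delta^{(n+1)/2})$. The second falls by an amount of exact order $\delta^{n/2}$. The third, which was zero, does not rise.

\emph{Case 2: $x>0$ and $y=1$.} Here $A=x^n>0$, so we can move to $(x,1-\delta)$. The second term falls by an amount of exact order $\sqrt\delta$, and the third changes by $O(\delta)$.

\emph{Case 3: $0<x\le y<1$ and $A=0$.} Move to $(1+\delta)(x,y)$. By homogeneity of the $H_j$, the new value of $A$ is $\delta(1+\delta)^{n-1}H_n(x,y)>0$. The third term falls by an amount of exact order $\sqrt\delta$, and the other two change by $O(\delta)$.

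So $0<x\le y<1$ and $A>0$, and the minimum is an interior critical point. Finally, $x=y$ is impossible, since symmetry would give $\partial_xF-\partial_yF=(m_1-m_2)G'(x)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take a minimum point $(x,y)$ of $F$. By Lemma \ref{min}, formula \eqref{uv} defines a vector $w_0$ with positive entries for which $x<y$ are roots of $\phi=1$. These roots are simple, so they extend to smooth functions $x(w),y(w)$ near $w_0$, and \eqref{uv} continues to hold. Hence
\[
w\longmapsto F(x(w),y(w))=m_1G(x(w))+m_2G(y(w))-u
\]
has a local minimum at $w_0$. Its gradient vanishes there, and by \eqref{grad} this is \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Apply Proposition \ref{key} with $m_i=|k_i|$, and set
\[
K_1=\sgn(k_1)Z(x),\qquad K_2=\sgn(k_2)Z(y).
\]
These vectors are independent, because the slope $vs/(u(1-s))$ of $Z(s)$ takes different values at $x$ and $y$. By \eqref{balance}, they form an admissible basis.

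Identify $(x,y)\times P_q$ with the part of $S(P_q)$ where $z_1z_2\neq0$, by
\[
|z_1|^2=\frac{s-x}{y-x},\qquad |z_2|^2=\frac{y-s}{y-x}.
\]
Proposition \ref{collapse} applies at $x$ with $i=1$ and at $y$ with $i=2$. So \eqref{metric} extends to a smooth metric on $S(P_q)$ with $\Ric(g)=(2n+2)g$.
\end{proof}

\begin{remark}\label{lens}
Proposition \ref{key} holds for real $m_i$, so it also yields metrics on lens space bundles, as in \cite{KL12}. Let $\ell_1,\ell_2\in\Z^2$ be independent primitive vectors, and suppose that $q=r_1\ell_1+r_2\ell_2$ with $|r_1|>|r_2|>0$. Take $m_i=(n+1)|r_i|/p$. Let $K_1,K_2$ be the columns of the matrix that sends $\ell_1$ to $\sgn(r_1)Z(x)$ and $\ell_2$ to $\sgn(r_2)Z(y)$. They form an admissible basis. After completing $\ell_i$ to a basis of $\Z^2$, we can apply Proposition \ref{collapse} at each end. This gives a positive Einstein metric on the bundle obtained from $[x,y]\times P_q$ by collapsing the circle generated by $\ell_1$ at $x$ and the one generated by $\ell_2$ at $y$.
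\end{remark}

\end{document}
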